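\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cyclic difference sets with $n\mid v$ and circulant Butson matrices over small alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ryser's conjecture on cyclic difference sets whenever the order $n$ divides the group
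order $v$. The special case $v=4n$ is the circulant Hadamard conjecture. More generally, an odd
order $n>1$ of an abelian difference set never divides the exponent of the group.
We also prove Turyn's conjecture on circulant Hadamard matrices with entries $\pm1,\pm i$ for all
orders not divisible by $8$, and its analogue for cube roots of unity for all orders not divisible
by $27$. Finally, we classify the circulant Butson matrices of order $pq$ over every alphabet.
The proofs rest on
(i) the alternating products of character values from OpenAI's proof of the circulant Hadamard
conjecture,
(ii) a comparison of character values that allows arbitrary ramification,
(iii) a change of the trivial character value by a sign that depends on a prime, and
(iv) an analysis of the prime that ramifies in the alphabet.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} circulant matrices, Butson matrices, perfect sequences, difference sets,
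Ryser's conjecture, Turyn's conjecture

\noindent\textbf{MSC 2020:} 05B10, 05B20, 11R18.

\section{Introduction}\label{sec:intro}

For a positive integer $m$, put $\zeta_m=e^{2\pi i/m}$ and let $\mu_m$ be the group generated by
$\zeta_m$. Let $G$ be a multiplicatively written abelian group of order $v$. For
$X=\sum_{g\in G}c_gg\in\C[G]$ we set $X^{(-1)}=\sum_{g\in G}\ov{c_g}\,g^{-1}$. A subset of $G$ is
identified with the sum of its elements.

A \emph{$\BH(G,h)$ matrix} is an element $D=\sum_ga_gg$ with all $a_g\in\mu_h$ and
\[
DD^{(-1)}=v .
\]
The equation says that the rows of the matrix $(a_{xy^{-1}})_{x,y\in G}$ are orthogonal. The set of
these elements is denoted by $\BH(G,h)$ as well. For cyclic $G$ they are the circulant Butson
Hadamard matrices, and their rows are the perfect $h$-phase sequences. A $k$-subset $D$ of $G$ is a
\emph{$(v,k,\lambda)$ difference set} if
\[
DD^{(-1)}=n+\lambda G ,
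\]
where $n=k-\lambda$ is the \emph{order} of $D$. Difference sets with $n\le1$ are trivial.

Circulant Butson matrices have recently been classified in three cases.

\begin{result}\label{res:known}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] \cite{HS,LCZ} Let $p$ be odd and $\Z_p=\langle g\rangle$. The set $\BH(\Z_p,h)$ is empty
unless $p\mid h$. For $p\mid h$ it consists of the elements
$\omega\sum_{y=0}^{p-1}\zeta_p^{ay^2+by}g^y$ with $\omega\in\mu_h$, $a,b\in\Z_p$ and $a\ne0$.
\item[(b)] \cite{LSZ} The set $\BH(\Z_{p^2},h)$ is empty unless $p\mid h$. For $p\mid h$ it is an
explicit family of $p!\,h^p$ elements.
\item[(c)] \cite{OAI} A $\BH(\Z_v,2)$ matrix exists only for $v=1$ and $v=4$.
\end{itemize}
\end{result}

Part (c) is the circulant Hadamard conjecture. It is a special case of two wider problems, and we
treat both of them.

The first is Ryser's conjecture \cite{Rys} that $\gcd(v,n)=1$ for every nontrivial cyclic
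difference set. A real circulant Hadamard matrix of order $v>4$ amounts to a nontrivial cyclic
difference set with $v=4n$. Leung, Ma and Schmidt \cite{LMS} proved Ryser's conjecture when $n$ is a
power of a prime greater than $3$. When $n$ has several prime divisors, the main tools have been
self-conjugacy \cite{Tur65} and field descent \cite{Sch99,LS05}. Both need hypotheses on the
multiplicative orders of the primes involved. Our first main result needs no such hypothesis.

\begin{theorem}\label{thm:ryser}
Let $D$ be a difference set of order $n>1$ in an abelian group $G$. If $n$ divides the exponent of
$G$, then $n$ is even and the Sylow $2$-subgroup of $G$ is not cyclic.

In particular, there is no cyclic $(v,k,\lambda)$ difference set with $n>1$ and $n\mid v$.
\end{theorem}

\begin{remark}
The parameters with $v=cn$ have the form $(cu^2,\,uw,\,u(w-u))$ with $w^2-cuw+cu^2=1$; see
Lemma~\ref{lem:param}. For each $c\ge4$ this equation has infinitely many solutions, and
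Result~\ref{res:known}(c) is the case $c=4$. Another family covered by the theorem is
$(u^2(u+2),\,u(u+1),\,u)$ for all integers $u\ge2$. For prime powers $u$, these parameters occur in
noncyclic abelian groups \cite{McF}. The exception in Theorem~\ref{thm:ryser} is needed, since
$\Z_4\times\Z_4$ contains a $(16,6,2)$ difference set.
\end{remark}

The second problem is to decide which orders occur for larger alphabets. Turyn's conjecture
\cite{Tur70,ADM} states that there is no $\BH(\Z_v,4)$ matrix with $v>16$. For other small $h$, one
likewise expects $v\mid h^2$; see \cite{Mow} and \cite{Duc}. Earlier nonexistence results
\cite{Tur70,ADM,MN,Duc} use self-conjugacy, field descent, or a special factorization of $v$. In our
second main result, the part of $v$ coprime to $h$ is arbitrary.

\begin{theorem}\label{thm:small}
Let $v>1$.
\begin{itemize}
\item[(a)] If $8\nmid v$, then a $\BH(\Z_v,4)$ matrix exists if and only if $v\in\{2,4\}$.
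\item[(b)] If $27\nmid v$, then a $\BH(\Z_v,3)$ matrix exists if and only if $v\in\{3,9\}$.
\item[(c)] If $25\nmid v$, then a $\BH(\Z_v,5)$ matrix exists if and only if $v=5$.
\item[(d)] If $4\nmid v$ and $c\ge2$, then a $\BH(\Z_v,2^c)$ matrix exists if and only if $v=2$.
\end{itemize}
\end{theorem}

The proof uses a multiplicative identity for the eigenvalues of every circulant Butson matrix whose
order is not a prime power (Corollary~\ref{cor:product}). The same identity gives a companion to
Result~\ref{res:known}(b).

\begin{theorem}\label{thm:pq}
Let $G=\langle g\rangle=P\times Q$, where $P$ and $Q$ have distinct prime orders $p$ and $q$. For
every $h$, the $\BH(G,h)$ matrices are exactly the products $D_1D_2$ with $D_1\in\BH(P,h)$ and
$D_2\in\BH(Q,h)$. If $pq$ is odd and divides $h$, they are the $pq(p-1)(q-1)h$ elements
\[
\omega\sum_{y=0}^{pq-1}\zeta_{pq}^{ay^2+by}g^y
\qquad(\omega\in\mu_h,\ a,b\in\Z_{pq},\ \gcd(a,pq)=1).
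\]
\end{theorem}

\begin{remark}
We do not prove either conjecture in full. Ryser's conjecture for $n\nmid v$ and Turyn's conjecture
for $8\mid v$ are not settled here. Remark~\ref{rem:limit} describes an obstacle to our method.
\end{remark}

\paragraph{Outline of the proof.} The central idea is taken from \cite{OAI}. An alternating product
of character values has absolute value $1$. If it is a unit at every prime, it is a root of unity,
and congruences at different primes then restrict its order. An earlier comparison of character
values, under a hypothesis on their ideals, is \cite[Theorem~5]{Tur65}. We proceed as follows.

\emph{(1) The comparison theorem} (Section~\ref{sec:comp}). The comparison lemma of \cite{OAI}
requires a coefficient ring that is unramified at the prime in question. We remove this requirement
by locating the $p$-adic zeros of a polynomial. This makes the method available for all alphabets.

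\emph{(2) Difference sets} (Section~\ref{sec:ds}). If $n\mid v$, then $n=u^2$. Subtracting a rational
multiple of $G$ from $D$ changes its trivial character value to $u$ or to $-u$. For odd $n$, at each
prime one of the two resulting elements is integral. Step~(1) shows that the same sign works at all
primes, which forces $D$ to be trivial. Even $n$ is handled by a descent due to Turyn.

\emph{(3) Prime power alphabets} (Section~\ref{sec:small}). If $h$ is a power of $p$, all entries are
congruent to $1$ modulo $1-\zeta_h$. This distinguishes the trivial character of the $p'$-part of the
group from all its other characters. We find a multiplicative invariant that detects the difference,
in contradiction to step~(1). One ingredient is a computation of orders in the local ring
$\F[\Z_{p^e}]$, as in \cite{LSZ}.

The three theorems are deduced in Section~\ref{sec:main}. Apart from standard facts on characters and
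cyclotomic fields, we quote only Result~\ref{res:known}(a) and (b), and only for existence statements
and explicit formulas. In particular, Result~\ref{res:known}(c) is not used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Characters}

Let $\widehat G$ be the character group of $G$, with trivial character $\chi_0$. We regard characters
as ring homomorphisms $\C[G]\to\C$. An element of $\C[G]$ is determined by its character values, and
$\chi(G)=0$ for $\chi\ne\chi_0$. Hence $XX^{(-1)}=n$ holds if and only if $|\chi(X)|^2=n$ for all
$\chi$. A difference set $D$ satisfies $|\chi(D)|^2=n$ for $\chi\ne\chi_0$. Applying $\chi_0$ to its
defining equation gives
\begin{equation}\label{eq:count}
k^2=n+\lambda v,\qquad\text{equivalently,}\qquad k(v-k)=n(v-1).
\end{equation}

\subsection{Valuations}

Let $\nu_p$ be the usual valuation of $\Q$, with $\nu_p(p)=1$ and $\nu_p(0)=\infty$. By a
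\emph{$p$-adic valuation} we mean an extension $\nu$ of $\nu_p$ to the field $\ov\Q\subset\C$ of
algebraic numbers. Given $\nu$ and a real number $r\ge0$, put
\[
U_r=\{z\in\ov\Q:\ \nu(z-1)>r\}.
\]
This is a multiplicative group. For $z,z'\in U_0$ we have $z/z'\in U_r$ if and only if
$\nu(z-z')>r$.

An element of $\ov\Q[G]$ is \emph{$p$-integral} if its coefficients have nonnegative value under
every $p$-adic valuation. The complex conjugates of the coefficients then have the same property. The
following facts are standard; see \cite[Chapters~1 and~2]{Was}.

\begin{result}\label{res:cyc}
Let $\nu$ be a $p$-adic valuation and $j\ge1$.
\begin{itemize}
\item[(a)] If $\xi$ is a root of unity of order $p^j$, then $\nu(\xi-1)=1/\varphi(p^j)$. If the order
of $\xi$ is not a power of $p$, then $\nu(\xi-1)=0$. Thus the roots of unity in $U_0$ are those of
$p$-power order, and the only root of unity in $U_1$ is $1$.
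\item[(b)] If $p\nmid m$, then $1-\zeta_{p^j}$ is a uniformizer for $\nu$ on $\Q(\zeta_{p^jm})$.
\item[(c)] On $\Q(\zeta_{p^j})$ we have $\nu(\ov z)=\nu(z)$, and the residue field is $\F_p$. If
$z=\sum_{0\le t<\varphi(p^j)}c_t\zeta_{p^j}^t$ with $c_t\in\Q$, and $\nu(z)\ge s$ for an integer $s$,
then $\nu_p(c_t)\ge s$ for all $t$.
\item[(d)] (Kronecker) Let $z$ lie in a cyclotomic field and satisfy $z\ov z=1$. If $z$ has value $0$
under all $\ell$-adic valuations for all primes $\ell$, then $z$ is a root of unity.
\end{itemize}
\end{result}

\subsection{Turyn's descent}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. The next lemma goes back to
Turyn \cite{Tur65}, and our proof follows the version in \cite{OAI}.

\begin{lemma}\label{lem:turyn}
Let $X\in\Z_{(2)}[\Z_{2^e}]$, and suppose that all coefficients of $X$ are units of $\Z_{(2)}$. If
$XX^{(-1)}=a^2$ for an even integer $a\ne0$, then $e\le\nu_2(a)+1$.
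\end{lemma}

\begin{proof}
Take a counterexample with $j=\nu_2(a)$ minimal, so that $e\ge j+2$. Write
$X=\sum_{t=0}^{2^e-1}b_tg^t$, where $g$ generates the group. If $j=1$, the coefficient of the identity
in $XX^{(-1)}$ gives $a^2=\sum_tb_t^2\equiv2^e\equiv0\pmod 8$, which is false.

So $j\ge2$. The character $g\mapsto\zeta_{2^e}$ maps $X$ to
\[
\sum_{0\le t<2^{e-1}}(b_t-b_{t+2^{e-1}})\zeta_{2^e}^t .
\]
By Result~\ref{res:cyc}(c), this number has valuation $j$, and $b_t\equiv b_{t+2^{e-1}}\pmod4$ for
all $t<2^{e-1}$. Hence the numbers $(b_t+b_{t+2^{e-1}})/2$ are units. They are the coefficients of
$X'$, one half of the image of $X$ in $\Z_{(2)}[\Z_{2^{e-1}}]$. Since $X'X'^{(-1)}=(a/2)^2$, this
contradicts the minimality of $j$.
\end{proof}

\section{The comparison theorem}\label{sec:comp}

For coefficients in an unramified ring and $\nu_p(n)=e$, the following is the character comparison
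lemma of \cite{OAI}. The proof given there reduces modulo a cyclotomic polynomial and uses its
irreducibility. We argue with zeros instead.

\begin{lemma}\label{lem:zeros}
Let $\nu$ be a $p$-adic valuation, let $e\ge1$, and let $n$ be a positive integer with
$\nu_p(n)\le e$. Let $x,y\in\ov\Q[T]$ have coefficients of nonnegative valuation, and suppose that
$x(\xi)y(\xi)=n$ for all $\xi\in\mu_{p^e}$. Then
\[
x(\zeta_p\xi)/x(\xi)\in U_0\qquad\text{for all }\xi\in\mu_{p^e}.
\]
\end{lemma}

\begin{proof}
After replacing $T$ by $\xi T$ we may take $\xi=1$. Division by the monic polynomial $T^{p^e}-1$ gives
\[
x(T)y(T)=n+(T^{p^e}-1)R(T),
\]
where the coefficients of $R$ have nonnegative valuation.

Suppose that $x$ has a zero $\alpha$ with $\nu(\alpha-1)>1/p$. The binomial theorem gives
$\nu((1+\beta)^p-1)\ge\min\{1+\nu(\beta),\,p\,\nu(\beta)\}$ whenever $\nu(\beta)\ge0$. Therefore
$\nu(\alpha^p-1)>1$, and by induction $\nu(\alpha^{p^j}-1)>j$ for all $j\ge1$. As
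$n=-(\alpha^{p^e}-1)R(\alpha)$ and $\nu(\alpha)=0$, we get $\nu(n)>e$, a contradiction.

Thus every zero $\alpha$ of $x$ satisfies $\nu(1-\alpha)\le1/p<\nu(\zeta_p-1)$. Taking the product over
the zeros, with multiplicities, we obtain
\[
\frac{x(\zeta_p)}{x(1)}=\prod_\alpha\Bigl(1+\frac{\zeta_p-1}{1-\alpha}\Bigr)\in U_0 .\qedhere
\]
\end{proof}

Let $L$ be a nonempty set of nontrivial characters of $G$. For $S\subseteq L$ let $\chi_S$ be the
product of the characters in $S$, with $\chi_\emptyset=\chi_0$. If $\chi\in\widehat G$ and no
character value of $E\in\C[G]$ is zero, we define the \emph{alternating product}
\[
\Delta_L(E,\chi)=\prod_{S\subseteq L}\bigl((\chi\chi_S)(E)\bigr)^{(-1)^{|S|}} .
\]

\begin{theorem}\label{thm:comp}
Let $n$ be a positive integer, and let $E\in\C[G]$ have coefficients in a cyclotomic field. Suppose
that $EE^{(-1)}=n$ and that all character values of $E$ are algebraic integers. Put
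$\Delta=\Delta_L(E,\chi)$, and let $\nu$ be a $p$-adic valuation.
\begin{itemize}
\item[(a)] We have $\Delta\ov\Delta=1$. If $p\nmid n$, then $\nu(\Delta)=0$.
\item[(b)] Suppose that $E$ is $p$-integral and that $L$ contains $\theta^{p^{e-1}}$, where $\theta$
is a character of order $p^e$ and $e\ge\max\{1,\nu_p(n)\}$. Then $\Delta\in U_0$.
\item[(c)] Suppose that $p=2$, that $n$ is odd, and that $E$ is $2$-integral. If $L$ contains a
character $\alpha$ of order $2$ and a character $\beta\ne\alpha$ of $2$-power order, then
$\Delta\in U_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $E=\sum_gc_gg$.

(a) Every character value of $E$ has absolute value $\sqrt n$, and the exponents $(-1)^{|S|}$ add up
to $0$. This gives the first claim. Every character value is an algebraic integer dividing $n$, so it
has valuation $0$ if $p\nmid n$.

(b) Write $\theta(g)=\zeta_{p^e}^{j(g)}$ with $0\le j(g)<p^e$. For $\tau\in\widehat G$ put
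\[
x(T)=\sum_gc_g\tau(g)\,T^{j(g)},\qquad y(T)=\sum_g\ov{c_g\tau(g)}\,T^{p^e-j(g)} .
\]
At $T=\zeta_{p^e}^i$ these polynomials take the value $(\tau\theta^i)(E)$ and its complex conjugate,
respectively. So Lemma~\ref{lem:zeros} applies and gives
$(\tau\theta^{p^{e-1}})(E)/\tau(E)\in U_0$. Pair each subset of $L$ not containing
$\theta^{p^{e-1}}$ with its union with $\{\theta^{p^{e-1}}\}$. This expresses $\Delta$ as a product of
such quotients and their inverses.

(c) By the proof of (a), all character values of $E$ have valuation $0$. For $\tau\in\widehat G$ put
\[
R(\tau)=\frac1{\tau(E)}\sum_{g:\ \alpha(g)=-1}c_g\tau(g).
\]
Then $\nu(R(\tau))\ge0$ and $(\tau\alpha)(E)/\tau(E)=1-2R(\tau)\in U_0$. All values of $\beta$ lie in
$U_0$, so $\nu(R(\tau\beta)-R(\tau))>0$. It follows that
\[
\frac{(\tau\alpha\beta)(E)\,\tau(E)}{(\tau\alpha)(E)\,(\tau\beta)(E)}
=\frac{1-2R(\tau\beta)}{1-2R(\tau)}\in U_1 .
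\]
Now group the subsets of $L$ according to their intersections with $L\setminus\{\alpha,\beta\}$. This
expresses $\Delta$ as a product of such quotients and their inverses.
\end{proof}

\begin{corollary}\label{cor:product}
Let $G$ be cyclic of order $v$, where $v$ has at least two distinct prime divisors. Let $L$ consist
of one character of order $p$ for each prime $p\mid v$. Then
\[
\Delta_L(D,\chi)=1
\]
for every $h$, every $D\in\BH(G,h)$ and every $\chi\in\widehat G$.
\end{corollary}

\begin{proof}
Let $p$ be a prime divisor of $v$ and $e=\nu_p(v)$. As $\widehat G$ is cyclic, each character of order
$p$ has the form $\theta^{p^{e-1}}$ with $\theta$ of order $p^e$. By Theorem~\ref{thm:comp}(b), the
number $\Delta=\Delta_L(D,\chi)$ lies in $U_0$ for every $p$-adic valuation. Together with
Theorem~\ref{thm:comp}(a) and Result~\ref{res:cyc}(d), this shows that $\Delta$ is a root of unity.
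By Result~\ref{res:cyc}(a), its order is a power of every prime divisor of $v$. Hence $\Delta=1$.
\end{proof}

\section{\texorpdfstring{Difference sets with $n\mid v$}{Difference sets with n dividing v}}\label{sec:ds}

In this section $D$ is a $(v,k,\lambda)$ difference set in an abelian group $G$, with $n>1$ and
$n\mid v$.

\subsection{Parameters}

\begin{lemma}\label{lem:param}
There are coprime positive integers $u,w$ with $n=u^2$ and $k=uw$. The integer $M=v/u$ has the same
prime divisors as $v$, and
\begin{equation}\label{eq:param}
w^2-1=M(w-u),\qquad 1<w<M-1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:count}, we have $k^2=n(1+\lambda v/n)$. A prime divisor of $n$ therefore divides $k$, and
hence also $\lambda=k-n$. So the integers $n$ and $1+\lambda v/n$ are coprime, and both are squares,
say $u^2$ and $w^2$ with $u,w>0$. Then $k=uw$ and $\lambda=u(w-u)$, which gives
$w^2-1=\lambda v/u^2=M(w-u)$. Since $u^2\mid v$, we have $u\mid M$, so $M$ and $v=uM$ have the same
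prime divisors.

From $k\ge n$ we get $w\ge u>1$. The second equation in \eqref{eq:count} shows that $k\le v-1$, and
then that $v-k\ge n$. Thus $M-w\ge u>1$.
\end{proof}

For $\eps\in\{1,-1\}$ put
\[
E_\eps=D-\frac{w-\eps}{M}\,G\in\Q[G].
\]
Then
\begin{equation}\label{eq:Evalues}
\chi_0(E_\eps)=\eps u,\qquad \chi(E_\eps)=\chi(D)\quad(\chi\ne\chi_0).
\end{equation}
So all character values of $E_\eps$ are algebraic integers, and $E_\eps E_\eps^{(-1)}=n$. Moreover,
$E_\eps$ is $p$-integral if
\begin{equation}\label{eq:sign}
w\equiv\eps\pmod{p^{\nu_p(M)}}.
\end{equation}

\subsection{\texorpdfstring{The case of even $n$}{The case of even n}}

\begin{proposition}\label{prop:even}
If $n$ is even, then the Sylow $2$-subgroup of $G$ is not cyclic.
\end{proposition}

\begin{proof}
Here $u$ is even, so $w$ and $w-u$ are odd. By \eqref{eq:param},
\[
\nu_2(M)=\nu_2(w^2-1)\ge3 .
\]
Choose $\eps$ with $w\equiv\eps\pmod4$. Then $\nu_2(w+\eps)=1$, and so $\nu_2(w-\eps)=\nu_2(M)-1$.
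Thus $2E_\eps=2D-tG$, where $t=2(w-\eps)/M$ is a unit of $\Z_{(2)}$.

Suppose that the Sylow $2$-subgroup is cyclic of order $2^e$, and let $X$ be the image of $2E_\eps$
under the projection onto it. Every coefficient of $X$ is an even integer minus $tv/2^e$, and hence a
unit of $\Z_{(2)}$. Also $XX^{(-1)}=(2u)^2$. Lemma~\ref{lem:turyn} gives $e\le\nu_2(u)+2$. This means
$\nu_2(M)\le2$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{The case of odd $n$}{The case of odd n}}

Assume now that $n$ is odd. Let $I$ be the set of odd prime divisors of $v$, together with the prime
$2$ if $4\mid v$.

\begin{lemma}\label{lem:signs}
For each $p\in I$ there is a sign $\eps_p$ that satisfies \eqref{eq:sign}. These signs are not all
equal.
\end{lemma}

\begin{proof}
For odd $p\in I$, the number $p^{\nu_p(M)}$ divides $(w-1)(w+1)$, and $p$ cannot divide both factors.
This gives $\eps_p$.

Suppose that $v$ is even. Then $M$ is even, so $w$ is odd by \eqref{eq:param}. Hence $w-u$ is even,
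and $\nu_2(w^2-1)\ge\nu_2(M)+1$. If $2\in I$, choose $\eps_2$ with $w\equiv\eps_2\pmod4$. Then
$\nu_2(w-\eps_2)=\nu_2(w^2-1)-1\ge\nu_2(M)$, as required. If $2\notin I$, then $\nu_2(M)=1$, and both
signs satisfy \eqref{eq:sign} for $p=2$.

Consequently, if $\eps_p=\eps$ for all $p\in I$, then $w\equiv\eps\pmod M$. This contradicts
$1<w<M-1$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $n$ is odd, then $n$ does not divide the exponent of $G$.
\end{proposition}

\begin{proof}
Suppose that it does.

\emph{Step 1.} We choose a set $L$ of characters. For each odd $p\in I$, let $p^e$ be the largest
power of $p$ dividing the exponent of $G$. Then $e\ge\max\{1,\nu_p(n)\}$. Take a character $\theta$ of
order $p^e$ and put $\theta^{p^{e-1}}$ into $L$. If $2\in I$, then the Sylow $2$-subgroup of
$\widehat G$ has at least four elements. In this case we also put into $L$ a character $\alpha$ of
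order $2$ and a character $\beta\notin\{\chi_0,\alpha\}$ of $2$-power order.

The set $L$ is nonempty, since $n>1$ is odd. As $\alpha\beta\ne\chi_0$, we have $\chi_S\ne\chi_0$ for
every nonempty $S\subseteq L$. Put $\Delta=\Delta_L(E_1,\chi_0)$. By \eqref{eq:Evalues},
\[
\Delta_L(E_\eps,\chi_0)=\eps\Delta\qquad(\eps=\pm1).
\]

\emph{Step 2.} We show that $\Delta$ is a root of unity. Let $p\in I$ be odd. The element $E_{\eps_p}$
is $p$-integral, so Theorem~\ref{thm:comp}(b) gives
\begin{equation}\label{eq:oddp}
\eps_p\Delta\in U_0\qquad\text{for every $p$-adic valuation}.
\end{equation}
All prime divisors of $n$ are odd elements of $I$. Hence \eqref{eq:oddp} and
Theorem~\ref{thm:comp}(a) show that $\Delta$ has valuation $0$ at all primes, and that
$\Delta\ov\Delta=1$. The claim follows from Result~\ref{res:cyc}(d).

\emph{Step 3.} We show that $\eps_p\Delta$ has odd order for every $p\in I$. For odd $p$, its order is
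a power of $p$ by \eqref{eq:oddp} and Result~\ref{res:cyc}(a). For $p=2$, we apply
Theorem~\ref{thm:comp}(c) to $E_{\eps_2}$. This gives $\eps_2\Delta\in U_1$ for a $2$-adic valuation,
so $\eps_2\Delta=1$.

Only one of the roots of unity $\Delta$ and $-\Delta$ can have odd order. Therefore all the signs
$\eps_p$ are equal, contrary to Lemma~\ref{lem:signs}.
\end{proof}

\section{Prime power alphabets}\label{sec:small}

In this section $h>1$ is a power of a prime $p$, and $v=p^em$ with $p\nmid m$. We assume that
\begin{equation}\label{eq:cases}
(h,p^e)\in\{(3,3),\,(5,5),\,(3,9),\,(4,4)\}\qquad\text{or}\qquad p^e=2 .
\end{equation}
Our aim is the following.

\begin{theorem}\label{thm:m1}
If \eqref{eq:cases} holds and a $\BH(\Z_v,h)$ matrix exists, then $m=1$.
\end{theorem}

\subsection{Setting}

Suppose that $m>1$. Write the cyclic group of order $v$ as $G=\langle g\rangle\times K$, where $g$ has
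order $p^e$ and $|K|=m$. Let
\[
D=\sum_{t=0}^{p^e-1}g^tD_t\in\BH(G,h),\qquad D_t\in\Z[\zeta_h][K].
\]
Fix a $p$-adic valuation $\nu$, and put $\pi=1-\zeta_h$ and $r=\nu(\zeta_p-1)=1/(p-1)$. For
$\psi\in\widehat K$ define
\[
x_\psi(T)=\sum_t\psi(D_t)\,T^t,\qquad y_\psi(T)=\sum_t\ov{\psi(D_t)}\,T^{p^e-t}.
\]
For $\xi\in\mu_{p^e}$, the number $x_\psi(\xi)$ is a character value of $D$, and $y_\psi(\xi)$ is its
complex conjugate. Thus $x_\psi(\xi)y_\psi(\xi)=v$, and Lemma~\ref{lem:zeros} gives
\[
\rho_\psi(\xi):=\frac{x_\psi(\zeta_p\xi)}{x_\psi(\xi)}\in U_0 .
\]

Let $\psi_0$ be the trivial character of $K$. Every $h$-th root of unity is congruent to $1$ modulo
$\pi$, so $D_t\equiv K\pmod\pi$ for all $t$. This has two consequences.
\begin{itemize}
\item[(N)] If $\psi\ne\psi_0$, then all coefficients of $x_\psi$ and $y_\psi$ lie in
$\pi\Z[\zeta_{hm}]$.
\item[(T)] The coefficients $b_t=\psi_0(D_t)$ of $x_{\psi_0}$ lie in $\Z[\zeta_h]$ and are congruent
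to $m$ modulo $\pi$. In particular, $\nu(b_t)=0$.
\end{itemize}

\begin{lemma}\label{lem:rho}
The function $\rho_{\psi_0}$ on $\mu_{p^e}$ is a product of functions $\rho_\psi^{\pm1}$ with
$\psi\ne\psi_0$.
\end{lemma}

\begin{proof}
Let $L'$ consist of one character of $K$ of order $q$ for each prime $q\mid m$. We regard these as
characters of $G$ that are trivial on $g$. Let $L$ be obtained from $L'$ by adding the character that
is trivial on $K$ and maps $g$ to $\zeta_p$. For $\xi\in\mu_{p^e}$, apply Corollary~\ref{cor:product}
to the character $\chi$ that is trivial on $K$ and maps $g$ to $\xi$. We obtain
\[
\prod_{S\subseteq L'}\rho_{\chi_S}(\xi)^{(-1)^{|S|}}=1 .
\]
Here $\chi_S$ is trivial on $K$ only for $S=\emptyset$.
\end{proof}

\subsection{\texorpdfstring{The case $p^e=2$}{The case p\^{}e=2}}

\begin{proposition}\label{prop:two}
Let $p^e=2$. Then $\rho_\psi(1)\in U_{1/2}$ if and only if $\psi\ne\psi_0$.
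\end{proposition}

\begin{proof}
Write $x_\psi=a+bT$ and $\rho=\rho_\psi(1)=(a-b)/(a+b)$. As $|a\pm b|^2=v$, we have
$\ov\rho=\rho^{-1}$ and
\[
(\rho-1)(\rho^{-1}-1)=\frac{4b\ov b}{v}.
\]
Since $\nu(\rho)=0$ and $\nu(v)=1$, this gives $2\nu(\rho-1)=1+\nu(b\ov b)$. By (N) and (T), the
number $\nu(b\ov b)$ is positive for $\psi\ne\psi_0$ and is zero for $\psi=\psi_0$.
\end{proof}

\subsection{The nontrivial characters}

From now on $(h,p^e)$ is one of the four pairs in \eqref{eq:cases}.

\begin{definition}
A character $\psi$ of $K$ is \emph{uniform} if $\rho_\psi(\xi)/\rho_\psi(1)\in U_r$ for all
$\xi\in\mu_{p^e}$.
\end{definition}

\begin{proposition}\label{prop:nontrivial}
Every character $\psi\ne\psi_0$ is uniform.
\end{proposition}

\begin{proof}
Let $A$ be the valuation ring of $\nu$ in $\Q(\zeta_{hm})$. It has uniformizer $\pi$ by
Result~\ref{res:cyc}(b). By (N), the polynomials $x=x_\psi/\pi$ and $y=y_\psi/\pi$ lie in $A[T]$, and
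\begin{equation}\label{eq:xy}
xy\equiv v/\pi^2\pmod{T^{p^e}-1}\qquad\text{in }A[T].
\end{equation}
The valuation of $v/\pi^2$ is $0$ for the pair $(3,3)$, and it is $2\nu(\pi)$ for the other three
pairs. Put $d=\lceil p^e/2\rceil$.

\emph{Step 1.} We claim that one of $x$ and $y$, call it $z$, is a nonzero constant multiple of
\[
P+f,\qquad\text{where}\quad f=(T-1)^dQ/\pi,\quad P,Q\in A[T],\quad \nu(P(1))=0,
\]
and that $Q=0$ for the pair $(3,3)$.

If $x(1)$ or $y(1)$ is a unit of $A$, we take that polynomial for $z$ and for $P$, and put $Q=0$. This
always happens for the pair $(3,3)$. Otherwise $\nu(x(1))=\nu(y(1))=\nu(\pi)$. Modulo $\pi$, we have
$T^{p^e}-1\equiv(T-1)^{p^e}$, so \eqref{eq:xy} shows that $(T-1)^{p^e}$ divides $xy$ over the residue
field. Hence one of the two factors, say $z$, is divisible by $(T-1)^d$ modulo $\pi$. Thus
$z=\pi P+(T-1)^dQ$ with $P,Q\in A[T]$, and $P(1)=z(1)/\pi$ is a unit. This proves the claim.

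\emph{Step 2.} We show that for all $\xi\in\mu_{p^e}$,
\begin{equation}\label{eq:fsmall}
\nu(f(\xi))>0,\qquad \nu\bigl(f(\zeta_p\xi)-f(\xi)\bigr)>r .
\end{equation}
We may assume that the pair is not $(3,3)$. Put $s=\xi-1$ and $s'=\zeta_p\xi-1$. Then $\nu(s'-s)=r$,
and both $s$ and $s'$ have valuation at least $\delta=1/\varphi(p^e)$. The constants are as follows.
\[
\begin{array}{c|cccc}
(h,p^e)&d&\delta&\nu(\pi)&r\\ \hline
(5,5)&3&1/4&1/4&1/4\\
(3,9)&5&1/6&1/2&1/2\\
(4,4)&2&1/2&1/2&1
\end{array}
\]
In each row $d\delta>\nu(\pi)$, so $\nu(s^d)>\nu(\pi)$. This is the first part of \eqref{eq:fsmall}.

Next, we have $\nu(s'^d-s^d)>r+\nu(\pi)$. In the first two rows this follows from
$\nu(s'^d-s^d)\ge r+(d-1)\delta$. In the last row it follows from $s'^2-s^2=4\xi$. Since also
$\nu(Q(\zeta_p\xi)-Q(\xi))\ge r$, the identity
\[
\pi\bigl(f(\zeta_p\xi)-f(\xi)\bigr)=(s'^d-s^d)\,Q(\zeta_p\xi)+s^d\bigl(Q(\zeta_p\xi)-Q(\xi)\bigr)
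\]
gives the second part of \eqref{eq:fsmall}.

\emph{Step 3.} Both $\xi$ and $\zeta_p\xi$ lie in $U_0$. Hence $P(\xi)$ has the same residue as
$P(1)$, and the quotient $(P(\zeta_p\xi)-P(\xi))/(\zeta_p-1)$ has the same residue as the derivative
$P'(1)$. Combining this with \eqref{eq:fsmall}, we obtain
\[
\nu\Bigl(\frac{z(\zeta_p\xi)}{z(\xi)}-1-(\zeta_p-1)\frac{P'(1)}{P(1)}\Bigr)>r .
\]
So the class of $z(\zeta_p\xi)/z(\xi)$ in $U_0/U_r$ does not depend on $\xi$. This quotient equals
$\rho_\psi(\xi)$ if $z=x$, and it equals $\rho_\psi(\xi)^{-1}$ if $z=y$. In both cases $\psi$ is
uniform.
\end{proof}

\subsection{The trivial character}

\begin{proposition}\label{prop:trivial}
The character $\psi_0$ is not uniform.
\end{proposition}

\begin{proof}
Write $x=x_{\psi_0}=\sum_tb_tT^t$ and $\rho=\rho_{\psi_0}$. The values $x(\xi)$ are cyclotomic
integers in a field generated by a root of unity of $p$-power order, and $|x(\xi)|^2=v$. So
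$\nu(x(\xi))=e/2$ by Result~\ref{res:cyc}(c). Suppose that $\psi_0$ is uniform. In each case we find a
$t$ with $\nu(b_t)>0$, contrary to (T).

\emph{The pairs $(3,3)$ and $(5,5)$.} Here $\pi=1-\zeta_p$ and $\nu(\pi)=r$. We have
$\rho(1)\in U_0\cap\Q(\zeta_p)$, and the residue field is $\F_p$. So there is an integer $\kappa$ with
$\rho(1)\zeta_p^{-\kappa}\in U_r$. By uniformity, $\rho(\xi)\zeta_p^{-\kappa}\in U_r$ for all
$\xi\in\mu_p$. Multiplying these relations gives
\[
X_j:=\zeta_p^{-j\kappa}\,x(\zeta_p^j)/x(1)\in U_r\qquad(0\le j<p).
\]
Thus $X_j=1+\pi^2c_j$ with $c_j\in\Q(\zeta_p)$ and $\nu(c_j)\ge0$. Now $X_j\ov{X_j}=1$, while
$\ov\pi^2\equiv\pi^2\pmod{\pi^3}$ and $\ov{c_j}\equiv c_j\pmod\pi$. It follows that
$2c_j\equiv0\pmod\pi$, and so $\nu(X_j-1)\ge3r$.

For $t\not\equiv\kappa\pmod p$, Fourier inversion gives
\[
p\,b_t=\sum_{j=0}^{p-1}x(\zeta_p^j)\zeta_p^{-jt}
=x(1)\sum_{j=0}^{p-1}(X_j-1)\zeta_p^{j(\kappa-t)} .
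\]
The right side has valuation at least $1/2+3/(p-1)$, which exceeds $1$ for $p\le5$. Hence
$\nu(b_t)>0$.

\emph{The pair $(4,4)$.} Here $r=1$ and $\rho(-1)=\rho(1)^{-1}$. So uniformity gives
$\rho(1)^2\in U_1$, that is,
\[
\nu(\rho(1)-1)+\nu(\rho(1)+1)>1 .
\]
As $\rho(1)\in\Q(\zeta_4)$, the two valuations lie in $\frac12\Z\cup\{\infty\}$, and one of them is at
least $1$. Therefore the numbers $(\rho(1)\pm1)/2$, which differ by $1$, both have nonnegative
valuation. The residue field is $\F_2$, so one of them has positive valuation. Thus
$\eps\rho(1)\in U_1$ for some sign $\eps$, and by uniformity $\eps\rho(\xi)\in U_1$ for all
$\xi\in\mu_4$.

Put $t=1$ if $\eps=1$, and $t=0$ if $\eps=-1$. Then
\[
2\xi^t(b_t+\xi^2b_{t+2})=x(\xi)-\eps x(-\xi)=x(\xi)\bigl(1-\eps\rho(\xi)\bigr)
\]
has valuation greater than $2$. Taking $\xi=1$ and $\xi=\zeta_4$ gives $\nu(b_t\pm b_{t+2})>1$. Hence
$\nu(2b_t)>1$ and $\nu(b_t)>0$.

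\emph{The pair $(3,9)$.} For $\eta\in\mu_3$ and $0\le t\le2$ put
$z_t(\eta)=(b_t+\eta b_{t+3}+\eta^2b_{t+6})/3\in\Q(\zeta_3)$. Then
\begin{equation}\label{eq:zak}
x(\xi)=3\sum_{t=0}^2z_t(\xi^3)\,\xi^t\quad(\xi\in\mu_9),\qquad
b_t=\sum_{\eta\in\mu_3}z_t(\eta)\quad(0\le t\le2).
\end{equation}
If $\xi$ has order $9$, then $x(\xi)/3\in\Z[\zeta_9]$ by Result~\ref{res:cyc}(c), and $1,\xi,\xi^2$ is
a basis of $\Z[\zeta_9]$ over $\Z[\zeta_3]$. So $z_t(\eta)\in\Z[\zeta_3]$ for $\eta\ne1$. By the
second equation in \eqref{eq:zak}, this also holds for $\eta=1$.

Fix $\eta$ and write $z_t=z_t(\eta)$. We have $|z_0+z_1\xi+z_2\xi^2|^2=m$ for all three solutions of
$\xi^3=\eta$. Expanding and comparing the coefficients of $1$ and $\xi$ gives
\[
|z_0|^2+|z_1|^2+|z_2|^2=m,\qquad z_1\ov{z_0}+z_2\ov{z_1}+\ov\eta\,z_0\ov{z_2}=0 .
\]
In $\Z[\zeta_3]/(\pi)=\F_3$ these become
\[
z_0^2+z_1^2+z_2^2\ne0,\qquad z_0z_1+z_1z_2+z_2z_0=0 .
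\]
By the first relation, the number of nonzero residues among $z_0,z_1,z_2$ is neither $0$ nor $3$. By
the second, it is not $2$. So there is exactly one index $\sigma=\sigma(\eta)$ with
$\nu(z_\sigma(\eta))=0$.

For $\xi^3=\eta$ we now get
\[
x(\zeta_3\xi)-\zeta_3^\sigma x(\xi)=3\sum_{t\ne\sigma}z_t\,\xi^t(\zeta_3^t-\zeta_3^\sigma),
\]
and the right side has valuation at least $2$. Therefore
$\rho(\xi)\zeta_3^{-\sigma(\xi^3)}\in U_{1/2}$. Since $\zeta_3^{\pm1}\notin U_{1/2}$, uniformity
forces $\sigma(\eta)$ to be independent of $\eta$. Take $t\in\{0,1,2\}$ different from this common
value. Then \eqref{eq:zak} gives $\nu(b_t)>0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:m1}]
Suppose that $m>1$. If $p^e=2$, then Lemma~\ref{lem:rho} contradicts Proposition~\ref{prop:two},
because $U_{1/2}$ is a group. For the other four pairs, Lemma~\ref{lem:rho} and
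Proposition~\ref{prop:nontrivial} show that $\psi_0$ is uniform, because $U_r$ is a group. This
contradicts Proposition~\ref{prop:trivial}.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:ryser}]
If $n$ divides the exponent of $G$, then $n\mid v$, so Section~\ref{sec:ds} applies.
Proposition~\ref{prop:odd} shows that $n$ is even, and Proposition~\ref{prop:even} shows that the
Sylow $2$-subgroup is not cyclic. A cyclic group has exponent $v$ and cyclic Sylow subgroups, which
gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In each part, $h$ is a power of a prime $p$. Suppose that a $\BH(\Z_v,h)$ matrix exists. The inner
product of two distinct rows is a vanishing sum of $v$ elements of $\mu_h$. Reducing it modulo
$1-\zeta_h$ shows that $p\mid v$. So $v=p^em$ with $e\ge1$ and $p\nmid m$. The hypothesis on $v$ now
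gives \eqref{eq:cases}, and Theorem~\ref{thm:m1} shows that $m=1$. This leaves only the listed orders.

Conversely, matrices of orders $3$, $5$, $4$ and $9$ are provided by Result~\ref{res:known}(a)
and~(b). If $g$ has order $2$, then $1+\zeta_4g$ is a $\BH(\Z_2,h)$ matrix whenever $4\mid h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Let $D=\sum_{x\in P,\,y\in Q}a_{xy}\,xy\in\BH(G,h)$, and write $\widehat G=\widehat P\times\widehat Q$.
Corollary~\ref{cor:product} gives
\[
(\chi\psi)(D)\,\chi_0(D)=\chi(D)\,\psi(D)
\]
for all nontrivial $\chi\in\widehat P$ and $\psi\in\widehat Q$. The equation is obvious if $\chi$ or
$\psi$ is trivial. So the $p\times q$ matrix $\bigl((\chi\psi)(D)\bigr)$ has rank one. It arises from
the matrix $(a_{xy})$ by multiplication with the invertible character tables of $P$ and $Q$. Hence
$(a_{xy})$ has rank one too, and $a_{xy}=a_xa_y/a_1$, where $1$ is the identity of $G$.

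Thus $D=D_1D_2$ with $D_1=\sum_{x\in P}a_xx$ and $D_2=\sum_{y\in Q}(a_y/a_1)y$. Both factors have
coefficients in $\mu_h$, and
\[
\bigl(D_1D_1^{(-1)}\bigr)\bigl(D_2D_2^{(-1)}\bigr)=pq .
\]
The identity has coefficient $q$ in $D_2D_2^{(-1)}$. Comparing the coefficients of the elements of $P$
therefore gives $D_1D_1^{(-1)}=p$, and then $D_2D_2^{(-1)}=q$. Conversely, every product of this kind
lies in $\BH(G,h)$.

For odd $p$ and $q$, the explicit form follows from Result~\ref{res:known}(a) and the Chinese
remainder theorem. The coefficients of $g^0$, $g$ and $g^{-1}$ determine $\omega$, $a$ and $b$, which
gives the count.
\end{proof}

\begin{remark}\label{rem:limit}
Section~\ref{sec:small} depends on a multiplicative invariant that separates the solutions satisfying
(N) from those satisfying (T). For $h=4$ and $p^e=16$ there is no such invariant. To see this, let $g$
have order $16$ and put $H_j=\sum_{y=0}^3\zeta_4^{jy}g^{4y}$ for $0\le j\le3$. The elements $H_j/4$
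are orthogonal idempotents with sum $1$, and $H_j^{(-1)}=H_j$. Hence
\[
X=(H_0+H_2)+g(H_1+H_3),\qquad Y=(H_0+H_1)+g^2(H_2+H_3)
\]
satisfy $XX^{(-1)}=YY^{(-1)}=16$. Both are divisible by $1-\zeta_4$, and yet
$XY/4=\sum_{j=0}^3g^jH_j$ is a $\BH(\Z_{16},4)$ matrix. So the remaining cases of Turyn's conjecture
call for a further idea.
\end{remark}

\section*{AI Statement}
This paper was written by an AI system. No proof in it relies on machine computation.

\begin{thebibliography}{99}

\bibitem{ADM}
K.~T.~Arasu, W.~de~Launey and S.~L.~Ma, On circulant complex Hadamard matrices,
\emph{Des. Codes Cryptogr.} \textbf{25} (2002), 123--142.

\bibitem{Duc}
T.~Do Duc, Necessary conditions for the existence of group-invariant Butson Hadamard matrices and a
new family of perfect arrays, arXiv:1903.07334.

\bibitem{HS}
G.~Hiranandani and J.-M.~Schlenker, Small circulant complex Hadamard matrices of Butson type,
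\emph{European J. Combin.} \textbf{51} (2016), 306--314.

\bibitem{LCZ}
K.~H.~Leung, J.~H.~E.~Chue and M.~Zhao, On vanishing sums and cyclic Butson matrices,
\emph{Des. Codes Cryptogr.} \textbf{93} (2025), 5143--5157.

\bibitem{LMS}
K.~H.~Leung, S.~L.~Ma and B.~Schmidt, Nonexistence of abelian difference sets: Lander's conjecture for
prime power orders, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 4343--4358.

\bibitem{LS05}
K.~H.~Leung and B.~Schmidt, The field descent method, \emph{Des. Codes Cryptogr.} \textbf{36} (2005),
171--188.

\bibitem{LSZ}
K.~H.~Leung, B.~Schmidt and M.~Zhao, Classification of circulant Butson matrices of order $p^2$,
arXiv:2611.39328.

\bibitem{MN}
S.~L.~Ma and W.~S.~Ng, On non-existence of perfect and nearly perfect sequences,
\emph{Int. J. Inf. Coding Theory} \textbf{1} (2009), 15--38.

\bibitem{McF}
R.~L.~McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A}
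\textbf{15} (1973), 1--10.

\bibitem{Mow}
W.~H.~Mow, A new unified construction of perfect root-of-unity sequences, in: \emph{Proc. IEEE 4th
Int. Symp. on Spread Spectrum Techniques and Applications}, 1996, pp.~955--959.

\bibitem{OAI}
OpenAI, The circulant Hadamard conjecture, preprint, 23 September 2026,
\url{https://github.com/openai/math}.

\bibitem{Rys}
H.~J.~Ryser, \emph{Combinatorial Mathematics}, Carus Math. Monographs \textbf{14}, Mathematical
Association of America, 1963.

\bibitem{Sch99}
B.~Schmidt, Cyclotomic integers and finite geometry, \emph{J. Amer. Math. Soc.} \textbf{12} (1999),
929--952.

\bibitem{Tur65}
R.~J.~Turyn, Character sums and difference sets, \emph{Pacific J. Math.} \textbf{15} (1965), 319--346.

\bibitem{Tur70}
R.~J.~Turyn, Complex Hadamard matrices, in: \emph{Combinatorial Structures and Their Applications},
Gordon and Breach, New York, 1970, pp.~435--437.

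\bibitem{Was}
L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. \textbf{83},
Springer, New York, 1997.

\end{thebibliography}
\end{document}
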